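\documentclass[aps,amsmath,amssymb,twocolumn,nofootinbib]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Col}{{\mathcal C}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\prf}{\smallskip\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Slicing Dynamical Black Hole Spacetimes for All Time with a
Symmetry-Seeking Harmonic Source Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized harmonic slicing condition is proved to remain regular
for all time on dynamical black hole spacetimes. The source function is
$H^t=-\mu(1+g^{tt})$, with one large, fixed constant $\mu$. It is imposed
on an excised domain of bounded geometry that can be reached in bounded
time from an outer boundary carrying a sufficiently fast clock. No
symmetry or closeness to a known solution is assumed. The lapse stays
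between two positive constants, the initial slicing is forgotten at an
exponential rate proportional to $\mu$, and the slicing becomes
stationary whenever the geometry does. For a subextremal Kerr remnant the
end state solves an explicit radial equation, and tends to the Doran
slicing as $\mu$ grows. It is also shown that the gauge driver of the
first binary black hole merger simulations is linearly unstable about
flat space, at every wavelength and for every non-zero forcing.
\end{abstract}

\maketitle

\section{Introduction}

Generalized harmonic (GH) coordinates have been a standard tool of
numerical relativity since Pretorius used them to follow a black hole
binary through merger~\cite{pre05}. In~\cite{pre06} he explained how the
slicing was controlled, namely by a wave equation for a source function,
forced by the deviation of the lapse from $1$. In head-on collisions this
kept the lapse further from zero than harmonic gauge did. The solution
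also became nearly time independent, suggesting that the gauge is
{\em symmetry-seeking} in the sense of Garfinkle and Gundlach~\cite{gg}.
Which source functions give well-behaved slicings of dynamical spacetimes
in general was left as an open question.

Practice has advanced a great deal since. More general drivers were
introduced in~\cite{lmrs,ls}, and the damped harmonic
gauge~\cite{ls,cp,sls} is now widely used. The support for these
conditions consists of mode analyses about flat space, numerically
constructed stationary states~\cite{vs}, and simulations. Hyperbolic
slicings can develop coordinate singularities~\cite{alc,ggh}, and even
the ``shock-avoiding'' ones allow the lapse to pass through
zero~\cite{alc,bh}. There are global theorems in harmonic-type gauges near
Minkowski, Kerr--de Sitter and Kerr spacetimes (see~\cite{lr,hv,hintz}
and references therein). These construct the spacetime as well as the
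coordinates, though only for small perturbations. It does not appear to
have been proved that any hyperbolic slicing stays regular for all time,
and seeks symmetries, on a general class of strongly dynamical black hole
spacetimes.

The main purpose of this paper is to give such a proof. The spacetime is
regarded as given, and the question is whether the gauge slices it
properly. The source function is chosen so that the logarithmic
substitution of Hopf and Cole~\cite{hc} makes the slicing equation linear.
The analysis for strong damping is then a Lorentzian counterpart of
Varadhan's analysis of diffusion~\cite{var}. The central difficulty is
that {\em one} value of the damping parameter must serve for an infinite
time, during which the limiting geodesic slicing may form caustics again
and again. This is overcome by an induction on the amount by which the
slicing lags behind a reference time, rather than on time itself. A
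second purpose is to show that the driver of~\cite{pre06} is not
symmetry-seeking even for linear perturbations of flat space.

The paper is organized as follows. In Sec.~\ref{sec_gauge} the driver is
analyzed, the slicing condition is introduced, and the theorem is stated.
Sec.~\ref{sec_lin} collects estimates for the linear equation, and
Sec.~\ref{sec_proof} contains the proof. Spacetimes that settle to Kerr,
and the need for the hypotheses, are discussed in Sec.~\ref{sec_cases}.
Conclusions are given in Sec.~\ref{sec_conclusion}.

\section{Source Functions for the Time Slicing}\label{sec_gauge}

GH coordinates satisfy $\Box x^a=H^a$, where $\Box$ is the scalar wave
operator of a metric $g_{ab}$ with signature $(-+++)$, and
$H_a=g_{ab}H^b$. The lapse is $\alpha=(-g^{tt})^{-1/2}$ and the future
unit normal is $n_a=-\alpha\partial_a t$.

\subsection{Instability of the Wave Equation Driver}

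The gauge of~\cite{pre06} is
\be\label{driver}
\Box H_t=-\xi_1\frac{\alpha-1}{\alpha^\eta}+\xi_2 n^a\partial_a H_t,
\qquad H_i=0 .
\ee
In flat space with inertial time $X^0$, put $t=X^0+\theta$. To first
order $\alpha=1-\partial_0\theta$ and $H_t=-\Box\theta$, so
\be
\Box^2\theta-\xi_2\,\partial_0\Box\theta+\xi_1\,\partial_0\theta=0 .
\ee
A mode with wave number $\omega$ and time dependence $e^{\lambda X^0}$
therefore satisfies
\be\label{quartic}
\lambda^4+\xi_2\lambda^3+2\omega^2\lambda^2
+(\xi_2\omega^2+\xi_1)\lambda+\omega^4=0 .
\ee
For a quartic $\lambda^4+p_1\lambda^3+\dots+p_4$, Orlando's
formula~\cite{gant} reads
$\prod_{i<j}(\lambda_i+\lambda_j)=p_1p_2p_3-p_3^2-p_1^2p_4$. Here it gives
\be
\prod_{i<j}(\lambda_i+\lambda_j)=-\xi_1^2 .
\ee
The non-real factors come in conjugate pairs, so the number of real
factors is even. If no root had positive real part, the product would be
non-negative. Thus {\em for all $\xi_1\neq0$, $\xi_2$, $\eta$ and $\omega$
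there is an exponentially growing mode}.

For the canonical values $\xi_1=0.5/M_0^2$, $\xi_2=5.4/M_0$
of~\cite{pre06}, where $M_0$ is the total initial black hole mass, the
growing roots at $\omega=0$ are $M_0\lambda\approx0.0085\pm0.30i$. The
$e$-folding time of about $120M_0$ is comparable to the length of the runs
reported there. With $\xi_2=0$ it drops to $2.5M_0$, consistent with the
crash reported for that case.

\subsection{An Algebraic Source Function}

In place of (\ref{driver}), consider
\be\label{source}
H^t=-\mu\left(1+g^{tt}\right),
\ee
with $\mu>0$ constant. No derivatives of the metric appear, so the
principal part of the GH field equations is unaffected. In $3+1$ form,
with shift $\beta^i$ and mean curvature $K$,
\be
(\partial_t-\beta^i\partial_i)\alpha=-\alpha^2K+\mu\,\alpha(1-\alpha^2).
\ee
To first order in $\alpha-1$ this is the pure lapse-damping gauge of
Lindblom and Szil\'agyi~\cite{ls}, with their $p=0$ and $\mu_L=2\mu$.

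As an equation for the function $t$, (\ref{source}) is
\be\label{slice}
\Box t=-\mu\left(1+\nabla^at\,\nabla_at\right),
\ee
so the slicing is independent of the spatial coordinates. With
$\psi=e^{\mu t}$ it becomes
\be\label{kg}
(\Box+\mu^2)\psi=0 .
\ee
Existence and uniqueness of $\psi$ are standard. What must be shown is
that $\psi$ stays positive and that its gradient stays timelike.

\subsection{Domain, Initial Data and Boundary Data}\label{sec_dom}

The domain $D$ is a four-manifold with corners, on which the metric is
smooth up to the boundary. The boundary consists of an initial slice
$\Sigma$, a timelike outer boundary $B$, and an excision boundary $E$
disjoint from $B$. The surface $E$ is spacelike, and future-directed
causal curves leave $D$ through it. The following is assumed.

(D1) There is a smooth reference time $T\geq0$ with timelike gradient,
increasing to the future, with $\Sigma=\{T=0\}$ and with compact sublevel
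sets. The supremum of its lapse is less than a constant $N<1$.

(D2) For $T\geq T_0>0$ the domain is $[T_0,\infty)\times\Omega$, with
$\Omega$ compact. In a finite, time independent atlas, $g_{ab}$, $g^{ab}$
and their derivatives of each order are bounded, $B$ is uniformly timelike
and $E$ is uniformly spacelike.

(D3) There is an $L$ such that each point with $T\geq L$ can be reached
from $B$ by a causal curve in $D$ of duration at most $L$.

Durations always refer to $T$. Before $T_0$ the excised regions may appear
and merge. The field equations are not used. The bound $N<1$ can always
be arranged by rescaling $T$, which speeds up the boundary clock below.

The initial data are $t=0$ and an arbitrary smooth lapse $\alpha_0>0$ on
$\Sigma$, that is
\be\label{id}
\psi=1,\qquad n^a\partial_a\psi=\mu/\alpha_0 .
\ee
No condition is placed on $E$. On $B$ the condition is $t=T-c$, with $c$ a
small constant. To be compatible with (\ref{id}) it is switched on over a
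short interval, as follows.

Extend $g_{ab}$, $T$ and $\alpha_0$ slightly beyond $D$. Let $\psi_0$ be
the solution of the Cauchy problem (\ref{kg}), (\ref{id}) for the extended
slice, and $s$ the proper time along its normal geodesics. Take
$T_1\leq T_0$ so small that $\psi_0$ is determined, and $s$ is smooth, on
$D\cap\{T\leq T_1\}$. Set $c=(1-N)T_1/4$, and impose
\be\label{bc}
\psi|_B=\chi_1(T)\,\psi_0+\chi_2(T)\,e^{\mu(T-c)} .
\ee
All functions $\chi_i$ in this paper are smooth cutoffs with values in
$[0,1]$. Here $\chi_1$ falls from $1$ to $0$ on $[T_1/2,T_1]$, and
$\chi_2$ rises from $0$ to $1$ on $[c/4,c/2]$. Note that
\be\label{start}
s\leq NT,\qquad NT\leq T-2c\quad\mbox{for }T\geq T_1/2 .
\ee

\subsection{Statement of the Result}

Write $q\leq p$ if a future causal curve in $D$ runs from $q$ to $p$, and
let $d(q,p)$ be the greatest proper length of such a curve. By (D1),
\be\label{dN}
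d(q,p)\leq N\,[T(p)-T(q)] .
\ee
Let $f=0$ on $\Sigma$ and $f=\max(s,T-c)$ on $B$. Here and below a
function is dropped from a maximum where it is undefined. Define
\be\label{tau}
\tau(p)=\max_{q\in\Sigma\cup B,\ q\leq p}\,[f(q)+d(q,p)] .
\ee
This is geodesic slicing, continued past its caustics with kinks.

Let $|\cdot|_{k,T}$ be the maximum over the reference slice $T$ of all
spacetime derivatives of order at most $k$. Let $t_h(T,x)=t(T+h,x)$, and
similarly for $g_h$. Put $\bar\alpha=\max(1,\max\alpha_0)$ and
\be
\nu=\tfrac12(1-N)\mu .
\ee

\stmt{Theorem} {\em Assume} (D1)--(D3), {\em and fix $\alpha_0$ and
$k\geq2$. There are positive constants $\mu_0$, $\alpha_*$, $C$, $m$ such
that for each $\mu\geq\mu_0$ the problem} (\ref{slice}), (\ref{id}),
(\ref{bc}) {\em has a unique smooth solution $t$ on all of $D$, with the
following properties.}

(i) {\em The level sets of $t$ are spacelike, and throughout $D$
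\be\label{lapse}
\alpha_*\leq\alpha\leq\bar\alpha+C/\mu .
\ee
Also $|t-T|+|\partial t|\leq C$, and $|\partial^jt|\leq C\mu^m$ for
$2\leq j\leq k$.}

(ii) {\em $|t-\tau|\leq C\mu^{-1}\ln\mu$ throughout $D$, and $\alpha\to1$
almost everywhere as $\mu\to\infty$.}

(iii) {\em Any other smooth solution $\tilde t$ of} (\ref{slice}) {\em on
$T\geq T_0$ with $\tilde t=T-c$ on $B$ satisfies
$|\tilde t-t|_{k,T}=O(e^{-\nu T})$.}

(iv) {\em There is a constant $C_\mu$ such that for all $h>0$ and
$T\geq T_0$,}
\begin{align}
|t_h-t-h|_{k,T}&\leq C_\mu\min(h,1)\,e^{-\nu T}\nonumber\\
+\,C_\mu&\sup_{T_0\leq T'\leq T}e^{-\nu(T-T')}|g_h-g|_{k+3,T'} .
\label{seek}
\end{align}

Part (iv) is the symmetry-seeking property. If the metric converges with
its derivatives as $T\to\infty$, at whatever rate, then $t-T$ converges by
Cauchy's criterion. So do the lapse, intrinsic metric and extrinsic
curvature of the slices. If the metric only varies slowly, as for an
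inspiral in corotating coordinates, dividing (\ref{seek}) by $h$ shows
that after a transient $\partial_Tt-1$ is bounded by a multiple of the
recent size of $\partial_Tg_{ab}$.

\section{Estimates for the Linear Equation}\label{sec_lin}

In this section the dependence of solutions on $\mu$ is worked out by
Hadamard's method of descent. If $(\Box+\mu^2)v=F$, then $V=e^{\mu z}v$
satisfies
\be\label{five}
(\Box+\partial_z^2)V=e^{\mu z}F
\ee
on $D\times{\mathbb R}$ with metric $g+dz^2$. The operator in
(\ref{five}) does not contain $\mu$. The following conventions and
standard facts are used.

$\bullet$ $C$ and $m$ denote constants that may change from line to line.
They, and the constants in $O(\cdot)$, are independent of $\mu$ and of the
point of $D$. The parameter $\mu$ is taken large, depending on the number
of derivatives being estimated.

$\bullet$ Components and distances refer to a fixed finite atlas extending
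that of (D2). The metric is continued a little past $E$ with the same kind
of bounds.

$\bullet$ The wave equation with Dirichlet data on a timelike boundary is
well posed, has finite speed of propagation, and obeys $H^k$ energy
estimates without loss of derivatives when the boundary data vanish (see
e.g.~\cite{hor}). The estimates follow by using a timelike multiplier
tangent to $B$, commuting with vector fields tangent to $B$, and recovering
normal derivatives from the equation. Spacelike outflow boundaries
contribute fluxes of favorable sign. By (D2) the constants depend on the
length of the time interval but not on its position.

\subsection{Upper Bounds}

In the first lemma the region is a slab $T'\leq T\leq T'+\Lambda$ of fixed
length $\Lambda\geq T_0$, with $T'=0$ or $T'\geq T_0$. It may also be a
fixed-size lens-shaped region with no timelike boundary. ``Data'' means
either a source $F$ with zero Cauchy data, or Cauchy data with $F=0$. The
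data are to vanish near the corner $B\cap\{T=T'\}$, and $v=0$ on $B$.

\stmt{Lemma 1} {\em Suppose the $j$th derivatives of the data are bounded
by $A\mu^je^{\mu\phi}$ for $j\leq k+3$, where $\phi$ has a fixed Lipschitz
constant. Then
\be\label{upper}
|\partial^kv(p)|\leq CA\mu^{k+3}
\exp\Big(\mu\sup_q\,[\phi(q)+d(q,p)]\Big).
\ee
The supremum is over $q\leq p$ within distance $1/\mu$ of the support of
the data, with $q$ on the initial slice in the case of Cauchy data.}

\prf A causal curve from $(q,z)$ to $(p,0)$ projects to a causal curve in
$D$ of length at least $|z|$. Hence $z\leq d(q,p)$ on the causal past of
$(p,0)$. Let $Z$ be this compact set, intersected with the initial slice
in the case of Cauchy data. By mollifying a characteristic function,
choose a cutoff equal to $1$ near $Z$, supported within $1/\mu$ of $Z$,
with $j$th derivatives $O(\mu^j)$. Multiplying the data of (\ref{five}) by
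it does not change $V$ near $(p,0)$. On the support of the new data,
$z+\phi$ exceeds the supremum in (\ref{upper}) by at most $C/\mu$. Their
$H^{k+3}$ norm is therefore bounded by the right side of (\ref{upper}).
The energy estimate and the five-dimensional embedding
$H^{k+3}\subset C^k$ complete the proof.\eop

For long times, define
\be
\|v\|_{k,T}=e^{-\mu T}\sum_{j\leq k}\mu^{k-j}
\|\partial^jv(T,\cdot)\|_{L^2(\Omega)} .
\ee

\stmt{Lemma 2} {\em If $(\Box+\mu^2)v=F$ and $v|_B=0$ for $T\geq T_0$,
then for $k\geq1$ and large $\mu$,}
\begin{align}
\|v\|_{k,T}\leq{}&Ce^{-\nu(T-T_0)}\|v\|_{k,T_0}\nonumber\\
&+C\sup_{T_0\leq T'\leq T}e^{-\nu(T-T')}\|F\|_{k,T'} .\label{decay}
\end{align}

\prf Apply the $H^k$ estimate for (\ref{five}) in the region
$T'\leq T\leq T'+1$, $z\leq-N(T-T')$. By (D1) the function $z+NT$ has a
timelike gradient, so the new boundary is of outflow type. The $z$
integrals are explicit. They show that the $H^k$ norm of $V$ at time $T$
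is comparable to
\[
\mu^{-1/2}e^{-\mu N(T-T')}e^{\mu T}\|v\|_{k,T},
\]
and likewise for the source. Put $Y(T)=e^{\nu T}\|v\|_{k,T}$, and let
$Y_F$ be the supremum of $e^{\nu T}\|F\|_{k,T}$ up to the final time.
Since $(1-N)\mu=2\nu$, the estimate becomes
\[
Y(T)\leq Ce^{-\nu(T-T')}Y(T')+CY_F,\quad 0\leq T-T'\leq1 .
\]
For large $\mu$ one has $Ce^{-\nu}\leq1/2$, and iterating over unit
intervals gives (\ref{decay}).\eop

\subsection{The Green Function Inside the Light Cone}

Let $G(p,q)$ be the retarded Green function, $(\Box+\mu^2)G=-\delta$, in a
small convex normal neighborhood. By (D2) such neighborhoods can be taken
of uniform size.

\stmt{Lemma 3} {\em Fix $\epsilon>0$. Where $d=d(q,p)\geq\epsilon$,
\be\label{green}
\partial^jG=\mu^{j+1/2}e^{\mu d}
\left[U\,(\partial d)^j+O(1/\mu)\right]
\ee
for $j=0,1,2$, with $1/C\leq U(p,q)\leq C$. Each derivative may act on
either point.}

\prf For any $M$, the retarded Green function of a wave operator differs
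from a sufficiently long partial sum of its Hadamard series by a $C^M$
function of both points (\cite{bgp}, Theorem 2.5.2). The bounds in that
construction involve finitely many derivatives of the metric, and so are
uniform here. For (\ref{five}) the terms of the series are
\[
c_l\,U_l(p,q)\,\frac{(d^2-z^2)_+^{\,l-3/2}}{\Gamma(l-1/2)},
\qquad l=0,1,\dots,
\]
with $c_0=1/(2\pi^{3/2})$. The coefficients $U_l$ are those of $g$, since
adding a flat direction leaves their transport equations unchanged. In
particular $U_0>0$ is the square root of the van Vleck determinant.

To obtain $G$, multiply by $e^{\mu z}$ and integrate over $z$. By Poisson's
integral for the modified Bessel functions, continued analytically in $l$,
the $l$th term becomes
\[
c_l\,U_l\sqrt{\pi}\,(2d/\mu)^{l-1}I_{l-1}(\mu d).
\]
The leading term is $U_0\,\mu I_1(\mu d)/(4\pi d)$. The remainder is
supported in $|z|\leq d$, so integration by parts bounds its contribution,
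with two derivatives, by $C\mu^{2-M}e^{\mu d}$. Now use
$I_l(x)=(2\pi x)^{-1/2}e^x[1+O(1/x)]$, which may be
differentiated.\eop

\section{Regularity of the Slicing for All Time}\label{sec_proof}

This section contains the proof of the theorem. First $\tau$ is shown to be
uniformly Lipschitz. Then $\psi$ is computed near $\Sigma\cup B$. Finally
its positivity, and the timelike character of its gradient, are carried
into the interior.

\subsection{The Limiting Time Function}

Causal curves parametrized by $T$ are uniformly Lipschitz, and proper
length is upper semicontinuous under uniform limits. The maximum in
(\ref{tau}) is therefore attained by some curve, called a
{\em maximizer}. Also
\be\label{dp}
\tau(q)+d(q,p)\leq\tau(p)\qquad(q\leq p),
\ee
with equality along a maximizer. From $0\leq f\leq T$, (\ref{dN}) and (D3),
\be\label{lag}
0\leq T-\tau\leq c+L .
\ee
The quantity $T-\tau$ will be called the {\em lag}. By (\ref{dN}) it grows
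along a maximizer at a rate of at least $1-N$. Every maximizer thus has
duration at most
\be
L'=(c+L)/(1-N).
\ee

Let $\rho\geq0$ be a defining function for $B$, time independent for
$T\geq T_0$, and let $e^a$ be the inward unit normal of $B$. The part $w^a$
of $\nabla^aT$ tangent to $B$ has $w^aw_a\leq-N^{-2}$. Hence
\be
-w^a+\sqrt{-1-w^bw_b}\;e^a
\ee
is a future unit timelike vector that points uniformly into $D$. The
geodesics with this initial velocity are the characteristics of a solution
of
\be
\nabla^a\sigma\nabla_a\sigma=-1,\qquad\sigma|_B=T-c .
\ee
It is smooth, with bounded derivatives, on a layer $\rho\leq\rho_0$ in which
$\rho$ increases uniformly along the characteristics. (Near $T=0$, $B$ is
continued a little to the past.) Along them $\sigma$ increases by proper
time, so
\be\label{sig}
T-c-C\rho\leq\sigma\leq T-c .
\ee
Following the characteristics of $s$ or $\sigma$ back to $\Sigma\cup B$
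shows that $s\leq\tau$ and $\sigma\leq\tau$ wherever these are defined.

Let $\Col(b)=\{T\leq b\}\cup\{\rho\leq b\}$. A causal curve from
$\rho\geq\rho_0/3$ to $\rho\leq\rho_0/4$ has duration at least some
$\delta_0>0$. Fix $b<\min(c,\rho_0)/4$ so small that
\be\label{bsmall}
\sigma\geq T-c-\tfrac12\min\{c,(1-N)\delta_0\}
\quad\mbox{on }\rho\leq b,
\ee
and that the characteristics of $\sigma$ cross $\rho\leq b$ in a duration
of less than $c/2$. The set $\Col=\Col(b)$ will be called the
{\em collar}. Then fix $\delta>0$ so small that, for $p\notin\Col(b/2)$,
the causal past of $p$ down to $T(p)-\delta$ avoids $\Col(b/4)$ and lies in
a neighborhood to which Lemma 3 applies.

\stmt{Lemma 4} (a) {\em $\tau=\max(s,\sigma)$ in $\Col$.}
(b) {\em $\tau$ is uniformly Lipschitz on $D$.}
(c) {\em There is an $\epsilon>0$ such that $\tau(p)-\tau(q)\geq2\epsilon$
whenever $p\notin\Col$, $q\leq p$ and $T(q)=T(p)-\delta$.}

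\prf (a) Only $\tau\leq\max(s,\sigma)$ remains to be shown. Along any causal
curve, $s$ and $\sigma$ increase by at least the proper length. Consider a
curve of length $\ell$ from $q\in\Sigma\cup B$ to $p\in\Col$.

Suppose $f(q)=s(q)$. If $T(p)\leq T_1$, then $f(q)+\ell\leq s(p)$.
Otherwise $f(q)+\ell\leq NT(p)<\sigma(p)$, by (\ref{start}) and
(\ref{bsmall}).

Suppose instead that $q\in B$ and $f(q)=T(q)-c$. Then $T(p)\geq c>b$, so
$\rho(p)\leq b$. If the curve stays in $\rho\leq\rho_0$, then
$f(q)+\ell\leq\sigma(p)$. If not, its duration is at least $\delta_0$, and
$f(q)+\ell\leq T(p)-c-(1-N)\delta_0<\sigma(p)$.

(b) In $\Col$ this follows from (a), since each of $s$ and $\sigma$ is the
smaller of the two near where it ceases to be defined. Let
$p\notin\Col(b/2)$, and consider a maximizer to $p$ after it leaves
$\Col(b/4)$ for the last time. This segment is locally maximizing and stays
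away from $B$, so it is a geodesic. It first spends a duration of at least
$1/C$ in $\Col$. There its length equals the increase of $\max(s,\sigma)$,
which is at least $1/C$ times the duration, because $s$ and $\sigma$ have
uniformly timelike gradients. So it is timelike, and $dT/d\ell\leq C$ at
some point. The geodesic equation gives
\[
\Big|\frac{d}{dT}\ln\frac{dT}{d\ell}\Big|\leq C,
\]
and the duration is at most $L'$. Hence $dT/d\ell\leq C$ up to $p$.

The point $q$ of the maximizer at time $T(p)-\delta$ thus has
$d(q,p)\geq1/C$. For $p'$ near $p$,
\[
\tau(p')\geq\tau(q)+d(q,p')\geq\tau(p)-C|p'-p| .
\]
Exchanging $p$ and $p'$ proves (b). (This last step is the usual one for
cosmological time functions~\cite{agh}.)

(c) By (\ref{dp}) only points $q$ near the light cone of $p$ need be
considered. There $d^2$ is smooth, and its gradient along the slice is
bounded away from zero. Moving $q$ inward by a small distance $x$ gives a
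point $q'$ with $d(q',p)\geq\sqrt{x}/C$. By (\ref{dp}) and (b),
$\tau(p)-\tau(q)\geq\sqrt{x}/C-Cx$. This is a positive constant for a
small fixed $x$.\eop

From now on $\epsilon$ is decreased, if necessary, so that
$2\epsilon\leq(1-N)\delta$.

\subsection{The Solution Near the Initial and Outer Boundaries}

If $\nabla^a\phi\nabla_a\phi=-1$ and
\be\label{transport}
2\nabla^a\phi\,\partial_aa_j+(\Box\phi)\,a_j=-\Box a_{j-1},
\qquad a_{-1}=0,
\ee
then a direct computation gives
\be\label{wkb}
(\Box+\mu^2)\Big(e^{\mu\phi}\sum_{j=0}^J\mu^{-j}a_j\Big)
=\mu^{-J}e^{\mu\phi}\,\Box a_J .
\ee

The sum of two such expansions, with $\phi=s$ and $\phi=-s$, matches
(\ref{id}) to any order in $1/\mu$. The leading amplitudes on the initial
slice are $(1\pm1/\alpha_0)/2$. By Lemma 1 in a lens, the error and any
given number of its derivatives are $O(\mu^{m-J}e^{\mu s})$, with $m$
independent of $J$. Thus $\partial^j\psi_0=O(\mu^je^{\mu s})$, and
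\begin{align}
\psi_0&=a\,[\cosh\mu s+\alpha_0^{-1}\sinh\mu s]+O(e^{\mu s}/\mu),
\nonumber\\
\partial\psi_0&=\mu a\,[\sinh\mu s+\alpha_0^{-1}\cosh\mu s]\,\partial s
+O(e^{\mu s}).\label{psi0}
\end{align}
Here $a>0$ solves the $j=0$ transport equation with $a=1$ initially, and
$\alpha_0$ is taken constant along the normal geodesics. Both brackets are
comparable to $e^{\mu s}$. The ratio $\gamma$ of the second to the first
lies between $1$ and $1/\alpha_0$.

Next take $\phi=\sigma$, with $a_0=\chi_2$ and $a_j=0$ ($j\geq1$) on $B$.
These amplitudes have bounded derivatives and vanish for $T\leq c/4$, and
$a_0\geq0$. Let $\chi_3(\rho)$ fall from $1$ to $0$ on
$[\rho_0/2,\rho_0]$, and define $v$ by
\be\label{split}
\psi=\chi_1\psi_0+\chi_3\,e^{\mu\sigma}\sum_{j=0}^J\mu^{-j}a_j+v .
\ee
Then $v$ has zero initial and boundary data, and
$(\Box+\mu^2)v=F=-(F_1+F_2+F_3)$, where
\begin{align*}
F_1&=[\Box,\chi_1]\,\psi_0,\\
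F_2&=[\Box,\chi_3]\,e^{\mu\sigma}\textstyle\sum_j\mu^{-j}a_j,\\
F_3&=\mu^{-J}\chi_3\,e^{\mu\sigma}\,\Box a_J .
\end{align*}
All three vanish for $T\leq c/4$.

\stmt{Lemma 5} (a) {\em For each $j$ and large $\mu$,
\be\label{apriori}
|\partial^j\psi|\leq C\mu^me^{\mu\tau}\quad\mbox{throughout }D .
\ee}
(b) {\em In $\Col$ one has $\psi\geq e^{\mu\tau}/C$, and $\nabla t$ is a
convex combination of $\gamma\nabla s$ and $\nabla\sigma$, up to
$O(1/\mu)$.}

\prf (a) Since $s,\sigma\leq\tau$, the explicit terms in (\ref{split}) and
the source $F$ obey bounds of the form (\ref{apriori}). In particular,
$|\partial^jF|\leq C\mu^me^{\mu T}$. Use Lemma 1 with $\phi=T$ up to time
$T_0$, and then Lemma 2 with Sobolev embedding on $\Omega$. This gives
\be\label{crude}
|\partial^jv|\leq C\mu^me^{\mu T}\quad\mbox{throughout }D .
\ee

To improve this at a point $p$, put $\Lambda=T_0+L'+2$. If
$T(p)\leq T_0+\Lambda$, Lemma 1 with $\phi=\tau$ and (\ref{dp}) suffice.
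Otherwise let $\chi_4(T)$ rise from $0$ to $1$ inside the unit interval
starting at $T(p)-\Lambda$. The function $\chi_4v$ has source
$\chi_4F+[\Box,\chi_4]v$. The first part is treated as before. For the
second, use (\ref{crude}) and Lemma 1 with $\phi=T$. The relevant points $q$
precede $p$ by more than $L'$, so by (\ref{dN}) and (\ref{lag}),
\[
T(q)+d(q,p)\leq T(p)-(1-N)L'\leq\tau(p).
\]

(b) For $T\leq b$, $\psi=\psi_0$ and (\ref{psi0}) applies. Let
$\rho(p)\leq b$, and estimate $v(p)$ and $\partial v(p)$ as in (a), treating
each source separately.

The term $[\Box,\chi_4]v$ contributes an amount exponentially smaller than
$e^{\mu\tau(p)}$, because its points precede $p$ by at least $L'+1$.

The term $F_1$ contributes only if $T(p)\geq T_1/2$. Lemma 1 with $\phi=NT$
then gives the exponent $NT(p)\leq\sigma(p)-c/2$.

For $F_2$ take $\phi=T-c$. The relevant points have $\rho\geq\rho_0/3$, so
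the exponent is at most
$T(p)-c-(1-N)\delta_0\leq\sigma(p)-(1-N)\delta_0/2$.

The term $F_3$ contributes $O(\mu^{4-J}e^{\mu\tau(p)})$.

With $J=5$ it follows that $v$ and $\partial v$ are $O(e^{\mu\tau}/\mu)$.
Therefore
\begin{align*}
\psi&=\chi_1\psi_0+a_0e^{\mu\sigma}+O(e^{\mu\tau}/\mu),\\
\mu^{-1}\nabla\psi&=\chi_1\psi_0\,\gamma\nabla s
+a_0e^{\mu\sigma}\nabla\sigma+O(e^{\mu\tau}/\mu).
\end{align*}
Where $s\geq\sigma$, one has $T<T_1/2$ and so $\chi_1=1$. Elsewhere
$\sigma=\tau\geq0$, so $T\geq c$. The characteristic through the point then
left $B$ after $T=c/2$, and $a_0\geq1/C$. In both cases Lemma 4(a) gives
$\chi_1\psi_0+a_0e^{\mu\sigma}\geq e^{\mu\tau}/C$. Dividing the two
expansions proves (b).\eop

\subsection{Induction on the Lag}

Let $P_i$ be the following statement. For large $\mu$, at every point whose
lag is less than $i\epsilon$,
\be\label{lower}
\psi\geq C^{-1}\mu^{-m}e^{\mu\tau},
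\ee
and $-\nabla^at$ equals, up to $O(1/\mu)$, an average of future timelike
vectors with bounded components and length at least $1/\bar\alpha$.

By the reverse triangle inequality such an average itself has length at
least $1/\bar\alpha$. So $P_i$ implies that $-\nabla^a\psi$ is future
timelike at these points. The statement $P_0$ is empty. By (\ref{lag}),
$P_i$ covers all of $D$ as soon as $i>(c+L)/\epsilon$. Thus only finitely
many steps are needed, although $D$ extends to infinite time.

Assume $P_i$, and let $p$ have lag less than $(i+1)\epsilon$. If
$p\in\Col$, Lemma 5(b) gives what is required. Otherwise let $S$ be the
reference slice $T=T(p)-\delta$, with future unit normal derivative
$\partial_\perp$, and define
\[
Q_\epsilon=\{q\in S:\ q\leq p,\ \ \tau(q)+d(q,p)\geq\tau(p)-\epsilon\}.
\]
On $Q_\epsilon$, Lemma 4(c) gives $d(q,p)\geq\epsilon$. By (\ref{dN}),
\begin{align}
(T-\tau)(q)&\leq(T-\tau)(p)-(1-N)\delta+\epsilon\nonumber\\
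&\leq(T-\tau)(p)-\epsilon .
\end{align}
Hence $P_i$ applies on $Q_\epsilon$, where consequently $\psi>0$ and
$\partial_\perp\psi>0$.

The function $\tau+d$ is uniformly Lipschitz near $Q_\epsilon$. So there is
a cutoff $\chi_5$ on $S$, with uniformly bounded derivatives, that is
supported in $Q_\epsilon$ and equals $1$ within a fixed distance of
$Q_{\epsilon/2}$. Split the Cauchy data of $\psi$ on $S$ using $\chi_5$ and
$1-\chi_5$. By (\ref{apriori}) and Lemma 1 in a lens, the second part
contributes
\be\label{rest}
O\big(\mu^me^{\mu[\tau(p)-\epsilon/2]}\big)
\ee
to $\psi(p)$ and $\partial\psi(p)$. This part includes everything carried
along the light cone, where the Green function is singular. The first part
contributes
\be\label{kirchhoff}
\int_S\chi_5\left(G\,\partial_\perp\psi-\psi\,\partial_\perp G\right)dS .
\ee
The same formula, with $\chi_5$ held fixed, is valid near $p$ and can be
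differentiated there.

The gradient of $d$ in either argument is a unit timelike vector, and $d$
decreases as $q$ moves to the future. Thus $-\partial_\perp d\geq1$, and
both terms in
\be
W=\mu^{1/2}\chi_5\,Ue^{\mu d}
\left(\partial_\perp\psi-\mu\,\psi\,\partial_\perp d\right)
\ee
are non-negative. Because there is no cancellation, the errors in
(\ref{green}) are relative errors in (\ref{kirchhoff}). Up to (\ref{rest}),
\begin{align}
\psi(p)&=\int_SW\,[1+O(1/\mu)]\,dS,\nonumber\\
\mu^{-1}\nabla\psi(p)&=\int_SW\,[\nabla_pd+O(1/\mu)]\,dS .\label{avg}
\end{align}

Let $q_*$ be the point where a maximizer to $p$ crosses $S$. Within distance
$1/\mu$ of $q_*$ one has $\chi_5=1$ and $\tau+d\geq\tau(p)-C/\mu$. By
(\ref{lower}),
\be\label{mass}
\int_SW\,dS\geq C^{-1}\mu^{-m-3}e^{\mu\tau(p)} .
\ee
So (\ref{rest}) is negligible, and (\ref{lower}) holds at $p$ with new
constants. Dividing the two lines of (\ref{avg}) gives
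\be\label{mean}
-\nabla t(p)=\frac{\int_SW\,(-\nabla_pd)\,dS}{\int_SW\,dS}+O(1/\mu).
\ee
The vectors $-\nabla_pd$ are the four-velocities of geodesics arriving at
$p$. They are future unit vectors, with bounded components since
$d\geq\epsilon$. This proves $P_{i+1}$.

Parts (i) and (ii) of the theorem now follow. The description of $\nabla t$
gives $|\partial t|\leq C$, and hence the lower bound in (\ref{lapse}). It
also gives $1/\alpha\geq1/\bar\alpha-C/\mu$, and hence the upper bound.
Together, (\ref{apriori}) and (\ref{lower}) give
$|t-\tau|\leq C\mu^{-1}\ln\mu$, and then (\ref{lag}) bounds $|t-T|$. They
also bound the ratios $\partial^j\psi/\psi$, in which the derivatives of $t$
are polynomials.

Lastly, $\tau$ is differentiable almost everywhere. Let $p$ be an interior
point of differentiability outside $\Col$. By (\ref{apriori}) and
(\ref{mass}), as $\mu\to\infty$ the weight in (\ref{mean}) concentrates on
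the points $q$ giving equality in (\ref{dp}). For each of them
$\tau(q)+d(q,\cdot)$ touches $\tau$ from below at $p$, so
$\nabla_pd=\nabla\tau(p)$. Hence $\alpha(p)\to1$. In $\Col$ the same
conclusion follows from the expansions in Lemma 5(b). There $\gamma\to1$
for $s>0$, and if $s=\sigma$ at a point where $\tau$ is differentiable,
their gradients agree.

\subsection{Symmetry Seeking}

Now fix $\mu$. By (\ref{lag}), (\ref{apriori}) and (\ref{lower}), the
function $e^{-\mu T}\psi$ is bounded above and below by positive constants
on $D$. If $\mu_0$ is large enough, its derivatives through order $k+4$ are
bounded as well.

For (iii), apply Lemma 2 at order $k+2$ to $v=e^{\mu\tilde t}-\psi$, for
which $F=0$. Sobolev embedding gives $|v/\psi|_{k,T}=O(e^{-\nu T})$, and
$\tilde t-t=\mu^{-1}\ln(1+v/\psi)$.

For (iv), let $\hat\psi(T,x)=e^{-\mu h}\psi(T+h,x)$ and $v=\hat\psi-\psi$.
For $T\geq T_0$, $v$ vanishes on $B$ and satisfies
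\be
(\Box+\mu^2)v=(\Box_g-\Box_{g_h})\,\hat\psi\equiv F .
\ee
The bounds on $e^{-\mu T}\psi$ give
\begin{align*}
\|F\|_{k+2,T}&\leq C_\mu|g_h-g|_{k+3,T},\\
\|v\|_{k+2,T_0}&\leq C_\mu\min(h,1).
\end{align*}
So Lemma 2 bounds $|e^{-\mu T}v|_{k,T}$ by the right side of (\ref{seek}).
Finally,
\[
\mu\,(t_h-t-h)=\ln(e^{-\mu T}\hat\psi)-\ln(e^{-\mu T}\psi).
\]
Both arguments lie in a fixed compact subset of $(0,\infty)$ and have
bounded derivatives. This gives (\ref{seek}), and completes the proof of
the theorem.

\section{Case Studies}\label{sec_cases}

\subsection{Spacetimes That Settle to a Kerr Black Hole}

In ingoing Kerr--Schild coordinates, with mass $M$ and spin $|a|<M$,
\be
g^{TT}=-1-\frac{2Mr}{\varrho^2},\quad
g^{Tr}=\frac{2Mr}{\varrho^2},\quad
g^{rr}=\frac{\Delta}{\varrho^2}.
\ee
Here $\varrho^2=r^2+a^2\cos^2\theta$, and $\Delta=r^2-2Mr+a^2$ has roots
$r_\pm$. Take $r_E\leq r\leq r_B$, with $r_-<r_E<r_+<r_B$. The inner
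boundary is spacelike and of outflow type, and the outer one is timelike.
The lapse of $T$ is uniformly below $1$, so no rescaling of the clock is
needed. Tilting the ingoing principal null rays slightly gives timelike
curves that reach every point from $r_B$ in bounded time.

All of these properties survive small changes of the metric. Consider then a
domain with {\em any} smooth, compact early history of the kind described in
Sec.~\ref{sec_dom}, such as collapse followed by inspiral and merger.
Suppose its metric converges, with all derivatives, to this piece of Kerr.
After increasing $T_0$, and stretching $T$ on a finite interval, (D1)--(D3)
hold. The slicing is therefore regular throughout. By (iv), $t-T$ converges,
and the limit gives a stationary solution of (\ref{slice}) on Kerr.

This end state can be found explicitly. For $\psi=e^{\mu T}R(r)$ the terms
containing $\varrho^2$ cancel in (\ref{kg}), leaving
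\be\label{radial}
(\Delta R')'+4M\mu rR'+2M\mu(1-\mu r)R=0 .
\ee
The exponents at $r_+$ are $0$ and $-4M\mu r_+/(r_+-r_-)$. Up to a factor
there is thus one solution analytic at $r_+$, and it extends to $r>r_-$. By
Lemma 2, a solution of (\ref{kg}) of the form $e^{\mu T}u(x)$ that vanishes
on $B$ is zero. Hence $R(r_B)\neq0$, and the end state is
\be
t=T-c+\mu^{-1}\ln\frac{R(r)}{R(r_B)} .
\ee
It has no angular dependence, whatever the spin and the history.

For large $\mu$ the end state is close to Doran's time~\cite{doran},
\be
t_D=T-c+\int_{r_B}^r\frac{\sqrt{2Mr}\;dr}{\sqrt{r^2+a^2}+\sqrt{2Mr}},
\ee
which for $a=0$ is Painlev\'e--Gullstrand time. Indeed, $t_D$ has unit
timelike gradient and equals $T-c$ on $B$. Its characteristics have
$dr/d\ell=-\sqrt{2Mr(r^2+a^2)}/\varrho^2$, so they trace back to $B$ in
bounded time. Since maximizers have bounded duration, $\tau=t_D$ at late
times on exact Kerr. By (ii), the end state differs from $t_D$ by
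$O(\mu^{-1}\ln\mu)$.

\subsection{Two Hypotheses That Cannot Be Dropped}

Both examples are set in a ball of radius $r_B$ in flat space.

First, the boundary clock must not be slow. Suppose $T=X^0/N_0$ with
$N_0>1$. Let $y(X^0)$ be the integral of $\psi$ against the positive lowest
Dirichlet eigenfunction of the ball. While $\psi>0$, Green's identity gives
$y''\geq(\mu^2-\pi^2/r_B^2)\,y$, and initially $y>0$ and $y'>0$. So $y$ grows
at an exponential rate of at least $(\mu^2-\pi^2/r_B^2)^{1/2}$. If the slices
stayed spacelike, $t$ at any point would be at most its boundary value one
crossing time later. The rate would then be at most $\mu/N_0$. For large
$\mu$ this is a contradiction, so the constant $1$ in (D1) cannot be
increased.

Second, $\mu_0$ must depend on the data. Fix $\mu$, and take
$1/\alpha_0=1+\varphi(r)$, with $\varphi$ small and supported in an interior
shell. Until the boundary is felt, the solution at the center is
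\[
\psi=e^{\mu X^0}+\mu X^0\varphi(X^0)
+\int_0^{X^0}\!{\mathcal K}(X^0,r)\,\varphi(r)\,dr,
\]
with a smooth kernel ${\mathcal K}$. Its time derivative contains
$\mu X^0\varphi'(X^0)$, and changes sign if $\varphi$ falls steeply enough.
So for any fixed $\mu$ there are initial lapses, uniformly as close to $1$ as
desired, for which the slicing breaks down.

\section{Conclusions}\label{sec_conclusion}

In this paper the two properties suggested by the slicing experiments
of~\cite{pre06}, control of the lapse and symmetry seeking, were proved for
the source function (\ref{source}). They hold for all time with a fixed
damping parameter, for any smooth positive initial lapse, on every domain
satisfying (D1)--(D3). The driver (\ref{driver}) itself was shown to have
growing modes about flat space at all wavelengths. The reason (\ref{source})
works is visible in (\ref{mean}). Where freely falling observers cross, the
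normal to the slice is an average of their four-velocities, and an average of
future timelike vectors is timelike. The boundary clock ensures that only
observers released within a bounded time in the past contribute, so errors do
not accumulate.

Several issues remain open. The spacetime was taken as given, and that a
binary satisfies (D2) is an assumption. The theorem concerns the slicing
only. It does not show that any particular choice of $H^i$ keeps the spatial
coordinates regular, nor does it supply the remaining outer boundary
conditions for the Einstein equations. The outer boundary is at a finite
distance, so the compactified domain of~\cite{pre06} is not covered.
Finally, no value of $\mu_0$ was computed and no simulations were performed,
so how large $\mu$ must be in a typical merger is still to be determined.

\end{document}
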